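\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\ITS}{ITS}

\title{Triple systems with two overlapping subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An incomplete triple system with two holes is a triangle decomposition of the multigraph obtained from $\lambda K_v$ by deleting all edges inside two given sets of vertices. Existence has been determined for disjoint holes when $\lambda$ is odd. Only partial results are known for even $\lambda$, and for the problem of intersecting holes studied by Colbourn, Oravas and Rees. We settle the problem for every index, every pair of hole sizes and every size of intersection: the counting conditions are sufficient, except for two disjoint holes of size two on six points. In particular, we find all orders of Steiner triple systems that contain two given intersecting subsystems.
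\end{abstract}

\section{Preliminaries}

A \emph{triple system} of order $v$ and index $\lambda$, denoted $\TS(v,\lambda)$, is a set of $v$ points with a multiset of $3$-subsets, called triples, such that each pair of points lies in exactly $\lambda$ triples. When $\lambda=1$ it is a \emph{Steiner triple system}. A \emph{subsystem} is a set of points which, with the triples inside it, forms a triple system of the same index. Any two subsystems meet in a subsystem, which may be empty.

Deleting the triples of two subsystems leaves an object of the following kind. An \emph{incomplete triple system} $\ITS_\lambda(v;w,u,z)$ has $v$ points and two sets of points $W$ and $U$, called \emph{holes}, with $|W|=w$, $|U|=u$ and $|W\cap U|=z$. A pair of points inside a hole lies in no triple, and every other pair lies in exactly $\lambda$ triples. For example,
\[
167,\quad 246,\quad 257,\quad 347,\quad 356
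\]
are the triples of an $\ITS_1(7;3,3,1)$ with holes $\{1,2,3\}$ and $\{1,4,5\}$.

We always assume that $0\le z<u\le w$, so that neither hole contains the other. Elementary counting, which we give in Section~\ref{sec:nec}, shows that the parameters must satisfy the following conditions.
\begin{enumerate}[label=(N\arabic*)]
\item $\lambda(v-1)$, $\lambda(v-u)$ and $\lambda(v-w)$ are even, and so is $\lambda(v-u-w+z)$ if $z\ge1$;
\item $\lambda\left(\binom v2-\binom w2-\binom u2+\binom z2\right)\equiv0\pmod 3$;
\item $v\ge 2w+u-2z$;
\item $2(u-z)(w-z)\ge(v-u-w+z)(2u+2w-2z+1-v)$.
\end{enumerate}

The case of one subsystem is classical. It was settled for index one by Doyen and Wilson \cite{DW} and for general index by Stern \cite{Stern}; see \cite{CR} for a survey.

\begin{theorem}[\cite{DW}]
A Steiner triple system of order $w\ge1$ is a proper subsystem of some Steiner triple system of order $v$ if and only if $v\equiv1,3\pmod6$ and $v\ge2w+1$.
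\end{theorem}

Colbourn, Oravas and Rees \cite{COR} studied the problem of two holes for $\lambda=1$. They solved it for all $z$ when equality holds in (N3). For $z\in\{0,1\}$ they also treated orders near this minimum, and holes whose sizes differ by a factor of at least three. Later work has concentrated on disjoint holes. The next result is due to Bryant and Horsley \cite{BH} for $\lambda=1$, and to Li, Chang and Feng \cite{LCF} in general.

\begin{theorem}[\cite{BH,LCF}]\label{thm:disjoint}
If $\lambda$ is odd, then an $\ITS_\lambda(v;w,u,0)$ exists if and only if \textup{(N1)}, \textup{(N2)} and \textup{(N3)} hold.
\end{theorem}

For even $\lambda$ and $z=0$, it is shown in \cite{LCF} that the necessary conditions are sufficient when $v$ is large enough. The analogous problem for latin squares with two overlapping subsquares was solved by Browning, Vojt\v{e}chovsk\'y and Wanless \cite{BVW}, whose conditions have the same form as (N3) and (N4).

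Our general construction uses the even index case of a theorem of Bryant, Horsley, Maenhaut and Smith. A cycle of length two is a pair of parallel edges.

\begin{theorem}[Theorem 1.1 of \cite{BHMS}]\label{thm:cycles}
Let $\lambda$ be even. Then $\lambda K_n$ decomposes into cycles of lengths $\ell_1,\dots,\ell_N$ if and only if $2\le \ell_i\le n$ for all $i$, $\sum_i\ell_i=\lambda\binom n2$, and $\max_i\ell_i+N-2\le\frac\lambda2\binom n2$.
\end{theorem}

We prove in Theorem~\ref{thm:main} that (N1)--(N4) are sufficient for all $\lambda$ and all $z$, unless $(v,w,u,z)=(6,2,2,0)$. The proof works with cyclically oriented triples. Section~\ref{sec:tools} shows that systems of such triples can be recovered from outlines, and that they give unoriented systems of the same index when every point is doubled. Section~\ref{sec:nec} deals with necessity and Section~\ref{sec:small} with small parameters. The remaining systems are built in Section~\ref{sec:general}.

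\section{Oriented decompositions and outlines}\label{sec:tools}

All multigraphs are loopless, and $M(x,y)$ denotes the number of edges of $M$ joining $x$ and $y$. A \emph{cyclic triple} $(x,y,y')$ has three distinct entries and contains the arcs $xy$, $yy'$ and $y'x$.

\begin{definition}
An \emph{oriented decomposition} of a multigraph $M$ is a multiset of cyclic triples in which each arc $xy$ occurs exactly $M(x,y)$ times.
\end{definition}

An oriented decomposition of $K_v$ is a Mendelsohn triple system.

\begin{lemma}\label{lem:mts}
The graph $K_v$ has an oriented decomposition if and only if $v\equiv0,1\pmod3$ and $v\ne6$. The multigraph $3K_v$ has one if and only if $v\ne2$.
\end{lemma}
\begin{proof}
The first statement is due to Mendelsohn \cite{Men}. For $v\neq2$ there is an idempotent latin square $L$ of order $v$, and the triples $(x,y,L(x,y))$ with $x\ne y$ decompose $3K_v$. There are no triples on two points.
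\end{proof}

To \emph{amalgamate} pairwise non-adjacent vertices is to identify them, keeping all edges. This preserves an oriented decomposition, since no triple contains two of the vertices. In the other direction, suppose that $p\ge1$ divides $M(x,y)$ for every $y$. To \emph{split} $x$ into $p$ vertices is to replace it by $p$ pairwise non-adjacent vertices, each joined to every $y$ by $M(x,y)/p$ edges.

The next lemma is proved by the argument that Hilton \cite{Hil} used to reconstruct latin squares from outline rectangles. Outlines of unoriented triple systems of even index were studied by Ferencak and Hilton \cite{FH}.

\begin{lemma}\label{lem:split}
If $M$ has an oriented decomposition, then so does any multigraph obtained from $M$ by splitting a vertex.
\end{lemma}
\begin{proof}
Let $x$ be split into $x_1,\dots,x_p$. Form a bipartite multigraph with vertices $y^+$ and $y^-$ for each $y\ne x$, and with an edge $y_1^+y_2^-$ for each triple $(x,y_1,y_2)$. Both $y^+$ and $y^-$ have degree $M(x,y)$. Break each vertex into vertices of degree $p$, and properly edge-colour the result with $p$ colours by K\"onig's theorem. Each colour then appears $M(x,y)/p$ times at $y^+$ and at $y^-$. Replace $x$ by $x_i$ in the triples of colour $i$.
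\end{proof}

Ignoring the orientations in an oriented decomposition of $M$ gives a triangle decomposition of $2M$, which is what we need for even index. For odd index we use the multigraph $M[2]$ on $V(M)\times\mathbb Z_2$, in which $(x,e)$ and $(y,f)$ are joined by $M(x,y)$ edges. It is standard that $M[2]$ has a triangle decomposition when $M$ does. An oriented decomposition of $M$ is in fact enough.

\begin{theorem}\label{thm:double}
If $M$ has an oriented decomposition, then $M[2]$ has a triangle decomposition.
\end{theorem}
\begin{proof}
Call an occurrence of an arc in a triple a \emph{dart}. Let $\phi$ be the permutation that sends each dart to the next dart of its triple. Choose an involution $\iota$ that pairs each occurrence of an arc $xy$ with an occurrence of $yx$, and identify these pairs with the edges of $M$. The two darts of an edge lie in different triples.

We replace each triple by two triangles of $M[2]$ in such a way that, for each edge of $M$, the four triangles arising from its two triples cover the four corresponding edges of $M[2]$. The orbits of the group $\langle\phi,\iota\rangle$ can be treated separately, so assume that there is only one.

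If the number of edges is even, let $S=\emptyset$. If it is odd, then $\iota$ is an odd permutation, while $\phi$ is a product of $3$-cycles. Thus $\phi\iota$, with $\iota$ applied first, has a cycle $S$ of even length. Since $\phi\iota$ preserves the tail of a dart, the darts of $S$ have a common tail $x^*$, and so they lie in distinct triples. Call these triples \emph{special}, and call the edges $\{\omega,\iota\omega\}$ with $\omega\in S$ \emph{special}. The dart $\iota\omega$ immediately precedes $\phi\iota\omega$ in its triple. Hence the darts of the special edges are exactly the darts incident with $x^*$ in the special triples, and the two triples of a special edge are consecutive along $S$.

Label each dart $\omega$ with $d(\omega)\in\mathbb Z_2$ so that
\begin{equation}\label{eq:d}
d(\omega)+d(\iota\omega)=1
\end{equation}
on every edge, except that when $S\ne\emptyset$ the sum is $0$ on one special edge. The sum of all labels is then $0$, so an even number of triples have label sum $1$. Changing both labels of an edge preserves the sum on that edge and changes the sums of its two triples. As there is only one orbit, any two triples are linked by a sequence of edges, and making this change along the sequence alters the sums of just those two triples. We may therefore assume that every triple has label sum $0$.

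For each triple $\tau$ we can now choose $p_\tau\colon\tau\to\mathbb Z_2$ such that each dart $xy$ of $\tau$ has label $p_\tau(x)+p_\tau(y)$. A constant may be added to $p_\tau$, and $|S|$ is even, so we can arrange that the values $p_\tau(x^*)$ of the special triples alternate along $S$. Replace $\tau$ by the two triangles
\[
\{(x,p_\tau(x)+e):x\in\tau\},\qquad e\in\mathbb Z_2,
\]
with one change: if $\tau$ is special, both triangles use $(x^*,p_\tau(x^*))$ as their vertex above $x^*$.

Consider an edge joining $x$ and $y$. If it is not special, each of its darts $\omega$ accounts for the two pairs $\{(x,e),(y,f)\}$ with $e+f=d(\omega)$. All four pairs are then covered, by \eqref{eq:d}. If it is special, with $x=x^*$, each of its triples $\tau$ accounts for the two pairs with $e=p_\tau(x^*)$. These two values differ, so again all four pairs are covered.
\end{proof}

Let $G(a,b,z,r)$ be the graph whose vertex set is the union of disjoint sets $A,B,Z,R$ of sizes $a,b,z,r$, and whose edges are all pairs that meet $R$ together with all pairs joining $A$ to $B$. An $\ITS_\lambda(v;w,u,z)$ is a triangle decomposition of $\lambda G(a,b,z,r)$, with holes $A\cup Z$ and $B\cup Z$, where
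\begin{equation}\label{eq:abr}
a=u-z,\qquad b=w-z,\qquad r=v-u-w+z.
\end{equation}
In particular $1\le a\le b$. We write
\[
\sigma=z+b-a,\qquad T=T(a,b,z,r)=r(r-1-z)-a(r-b)-b(r-a).
\]
Replacing $(a,b)$ by $(r-b,r-a)$ changes neither $\sigma$ nor $T$.

\begin{lemma}\label{lem:dual}
If $a+b\le r$ and $\mu G(a,b,z,r)$ has an oriented decomposition, then so does $\mu G(r-b,r-a,z,r)$.
\end{lemma}
\begin{proof}
Amalgamate $A$ to a vertex $\alpha$ and $B$ to a vertex $\beta$. For each $x\in R$ add $\mu(r-a-b)$ copies of both $(\alpha,\beta,x)$ and $(\beta,\alpha,x)$. The pairs $\{\alpha,x\}$, $\{\beta,x\}$ and $\{\alpha,\beta\}$ now have multiplicities $\mu(r-b)$, $\mu(r-a)$ and $\mu(r-a)(r-b)$. By Lemma~\ref{lem:split}, we may split $\alpha$ into $r-b$ vertices and then $\beta$ into $r-a$ vertices.
\end{proof}

In our outlines, the points of the two holes are represented by only three vertices.

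\begin{definition}
Let $\mu,r\ge1$ and $s,c,m\ge0$ be integers with $m\le cr$, and let $|R|=r$. An \emph{outline} $O_\mu(r;s,c,m)$ is an oriented decomposition of the multigraph $M$ on $R\cup\{\alpha,\beta,\zeta\}$ in which, for all distinct $x,y\in R$,
\begin{gather*}
M(x,y)=\mu,\qquad M(x,\zeta)=s,\qquad M(x,\alpha)=M(x,\beta)=c,\\
M(\alpha,\beta)=cr-m,\qquad M(\alpha,\zeta)=M(\beta,\zeta)=0.
\end{gather*}
For such parameters we define $k$ and $t$ by
\[
k=\mu(r-1)-s,\qquad 3t=rk-2m.
\]
The parameters are \emph{admissible} if $t$ is a non-negative integer. This implies $k\ge0$.
\end{definition}

\begin{lemma}\label{lem:shift}
Let $s,j\ge0$. If an $O_\mu(r;s+2j,c-j,m-jr)$ exists, then an $O_\mu(r;s,c,m)$ exists. The two sets of parameters have the same value of $t$.
\end{lemma}
\begin{proof}
We may assume that $j\ge1$. Split $\zeta$ into $s+2j$ vertices. Amalgamate $j$ of these with $\alpha$ and $j$ with $\beta$, and amalgamate the rest to form the new $\zeta$, which is isolated if $s=0$. The multiplicity of $\{\alpha,\beta\}$ remains $(c-j)r-(m-jr)=cr-m$. Finally, $r(k-2j)-2(m-jr)=rk-2m$.
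\end{proof}

\begin{lemma}\label{lem:lift}
Let $1\le a\le b\le r$ and $(s,c,m)=(\mu\sigma,\mu a,\mu a(r-b))$. Then $3t=\mu T$. If an $O_\mu(r;s,c,m)$ exists, then $\mu G(a,b,z,r)$ has an oriented decomposition.
\end{lemma}
\begin{proof}
The first statement is the identity $r(r-1-\sigma)-2a(r-b)=T$. Split $\zeta$ into $\sigma$ vertices, or discard it if $\sigma=0$. Let $z$ of these vertices form $Z$, and amalgamate the other $b-a$ with $\beta$. For $x\in R$, the pairs $\{\alpha,x\}$, $\{\beta,x\}$ and $\{\alpha,\beta\}$ now have multiplicities $\mu a$, $\mu b$ and $\mu ab$. Split $\alpha$ into $a$ vertices and then $\beta$ into $b$ vertices.
\end{proof}

\section{Necessary conditions for two holes}\label{sec:nec}

We first restate the conditions using \eqref{eq:abr}. Condition (N3) says that $r\ge b$, and (N4) says that $T\ge0$. Twice the number of edges of $G(a,b,z,r)$ is $T+3r(a+b+z)$, so (N2) says that $3\mid\lambda T$.

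\begin{lemma}\label{lem:nec}
If an $\ITS_\lambda(v;w,u,z)$ exists, then \textup{(N1)--(N4)} hold and $(v,w,u,z)\ne(6,2,2,0)$.
\end{lemma}
\begin{proof}
A triple meeting both $A$ and $B$ has its third point in $R$. A point of $A$ lies in $\lambda b$ such triples and has $\lambda r$ edges to $R$, so $r\ge b$. In particular $R\neq\emptyset$, and (N1) holds because every degree in $\lambda G(a,b,z,r)$ is even.

Now count the triples with exactly two points in $R$. There are $\lambda(r-b)/2$ through each point of $A$, $\lambda(r-a)/2$ through each point of $B$, and $\lambda r/2$ through each point of $Z$. They leave $\lambda T/2$ edges inside $R$, so exactly $\lambda T/6$ triples lie inside $R$. This gives (N2) and (N4). If $(v,w,u,z)=(6,2,2,0)$, then $T=2$ and $r=2$, which is impossible since no triple fits inside $R$.
\end{proof}

\section{Constructions for small parameters}\label{sec:small}

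Small outlines can be specified by listing a few triples and edges on $R$.

\begin{lemma}\label{lem:list}
Let $(r;s,c,m)$ be admissible for the index $\mu$. Suppose that there are a multiset $\mathcal D$ of cyclic triples on $R$ and a multigraph $H$ on $R$ with $m$ edges such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item each point lies in a total of $k$ triples of $\mathcal D$ and edges of $H$;
\item each arc $xy$ occurs at most $\mu-H(x,y)$ times in $\mathcal D$; and
\item $H$ has maximum degree at most $2c$.
\end{enumerate}
Then an $O_\mu(r;s,c,m)$ exists.
\end{lemma}
\begin{proof}
Orient $H$ so that the outdegree $d^+(x)$ and indegree $d^-(x)$ of each point differ by at most one. Both are then at most $c$. For each arc $xy$ of this orientation, add $(\alpha,x,y)$ and $(\beta,y,x)$ to $\mathcal D$. For each $x\in R$, add $c-d^+(x)$ copies of $(\alpha,x,\beta)$ and $c-d^-(x)$ copies of $(\beta,x,\alpha)$. Every arc incident with $\alpha$ or $\beta$ now occurs the correct number of times.

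By (1) and (2), the arcs inside $R$ that are still needed form a directed multigraph in which all indegrees and outdegrees equal $\mu(r-1)-k=s$. Add $(\zeta,x,y)$ for each such arc $xy$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\mu\in\{1,3\}$ and let $(r;s,c,m)$ be admissible with $m<r$. An $O_\mu(r;s,c,m)$ exists if $k\le1$, and also if $r\le5$ and $s\ge2\mu$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:list} with $R=\mathbb Z_r$. In each case $H$ has maximum degree at most $2$. This gives (3), since $c\ge1$ whenever $m>0$.

If $k=0$, then $m=0$ and we take no triples or edges. If $k=1$, then $r=3t+2m$ and we partition $R$ into $t$ triples and $m$ edges. Otherwise $2\le k\le\mu(r-3)$, so $r\in\{4,5\}$.

\medskip\noindent\textbf{Case 1: $r=4$.}
Here $\mu=3$ and $(k,m)\in\{(2,1),(3,3),(3,0)\}$. As $k\le\mu$, condition (2) follows from (1). For $(2,1)$, take the triples $(0,1,2)$ and $(0,1,3)$ and the edge $\{2,3\}$. For $(3,3)$, add the edges $\{0,2\}$ and $\{1,3\}$ to these. For $(3,0)$, take the four $3$-subsets of $R$ with any orientations.

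\medskip\noindent\textbf{Case 2: $r=5$.}
If $\mu=1$, then $k=m=2$. Take the triples $(0,1,2)$ and $(0,3,4)$ and the edges $\{1,3\}$ and $\{2,4\}$.

If $\mu=3$, then $k\le6$, and admissibility gives $k=3q+m$ with $q\in\{0,1,2\}$. For $0\le x<m$, take the triple $(x,x+2,x+4)$ and the edge $\{x+1,x+3\}$, which together partition $R$. If $q\ge1$, add the five triples $(x,x+1,x+2)$. Counting each edge in both directions, an arc of difference $1$, $2$, $3$ or $4$ has been used at most $3$, $3$, $2$ or $0$ times respectively. If $q=2$, then $m=0$ and we also add the reverses of those five triples, after which no arc is used more than twice.
\end{proof}

A few triple systems will not arise from oriented decompositions, so we construct them directly.

\begin{lemma}\label{lem:sporadic}
There is a triangle decomposition of $\lambda G(a,b,z,r)$ when
\begin{itemize}
\item $\lambda=1$ and $(a,b,z,r)$ is $(2,2,1,8)$, $(8,10,1,10)$, $(10,10,3,10)$ or $(12,12,1,12)$;
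\item $\lambda=2$ and $(a,b,z,r)$ is $(1,1,0,4)$, $(4,5,0,5)$, $(5,5,1,5)$ or $(6,6,0,6)$;
\item $\lambda=3$ and $(a,b,z,r)=(4,4,1,4)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use a $\TS(13,1)$, a $\TS(6,2)$ and a $\TS(5,3)$, all of which exist \cite{CR}. For $(2,2,1,8)$, delete two intersecting triples from a $\TS(13,1)$. For $(1,1,0,4)$, take a $\TS(6,2)$.

In all other cases $r=b$. Let $D$ be a set of $b-a$ new points, and place the above system of index $\lambda$ on $R\cup Z\cup D$. Either $|Z\cup D|\le1$, or $|Z\cup D|=3$ and $\lambda=1$. In the latter case, arrange for $Z\cup D$ to be a triple and delete it.

If $D\ne\emptyset$, then $\lambda|D|=2$, so exactly $\lambda|D|r/2=b$ triples meet $D$. Replace the point of $D$ in each of them by a point of $B$, using each point of $B$ once. Whether or not $D$ is empty, the unused edges between $B$ and $R$ now form a $\lambda a$-regular bipartite multigraph. By K\"onig's theorem it decomposes into $\lambda$-regular spanning subgraphs $F_x$, one for each $x\in A$. Add the triple $\{x,y,y'\}$ for each edge $\{y,y'\}$ of each $F_x$.
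\end{proof}

\section{A general construction for two holes}\label{sec:general}

For larger $r$ we group the points of $R$ into pairs, construct triples on the set of pairs from a cycle decomposition, and then split the pairs.

\begin{lemma}\label{lem:pairs}
Let $(r;s,c,m)$ be admissible for the index $\mu$. Suppose that $r\ge6$, $s\ge2\mu$, $k\ge2$, $m\le r+1$ and $m\notin\{1,r\}$. Then an $O_\mu(r;s,c,m)$ exists.
\end{lemma}
\begin{proof}
Write $r=2n+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $n\ge3$. Partition $R$ into $n$ pairs and, if $\varepsilon=1$, a point $\infty$.

We first show that $(t-\varepsilon k)/2$ is a non-negative integer. It is an integer because $3t=rk-2m$. If it is negative, then $\varepsilon=1$ and $t\le k-2$, which rearranges to
\[
(r-3)(k-2)\le2(m-r)\le2.
\]
Since $r\ge7$, this forces $k=2$. But then $t=0$ and $m=r$, a contradiction.

We decompose $4\mu K_n$, whose vertices are the $n$ pairs, into
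\begin{enumerate}[label=(\roman*)]
\item at most $2c$ cycles of total length $m$, labelled $(\alpha,\beta)$;
\item at most $2\varepsilon\mu$ cycles of total length $\varepsilon k$, labelled $(\infty,\zeta)$;
\item $s-\mu-\varepsilon\mu$ Hamilton cycles, labelled $(\zeta,\zeta)$; and
\item $(t-\varepsilon k)/2$ unlabelled triangles.
\end{enumerate}
To choose the lengths in (i) and (ii), observe that any integer $L\ge2$ is a sum of $\lceil L/n\rceil$ integers between $2$ and $n$, at most two of which equal $2$. Indeed, take all terms but the last equal to $n$, unless $L\equiv1\pmod n$, when the last two terms are instead $n-1$ and $2$. The resulting numbers of cycles are within the stated bounds. If $0<m<r$, then $c\ge1$ and $m\le2n$. If $m=r+1$, then $c\ge2$ and $m\le4n$. If $\varepsilon=1$, then $k=2\mu n-s\le2\mu n$.

The sum of all the lengths $\ell_i$ is
\[
m+\varepsilon k+(s-\mu-\varepsilon\mu)n+\tfrac12(rk-2m-3\varepsilon k)=n(k+s-\mu-\varepsilon\mu)=4\mu\binom n2.
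\]
The last condition of Theorem~\ref{thm:cycles} is therefore equivalent to $\sum_i(\ell_i-2)\ge2(\max_i\ell_i-2)$. When $n=3$ this holds because the number of cycles of length $3$ is even. When $n\ge4$, we use the facts that at most four lengths equal $2$ and that $\ell-2\ge\ell/3$ for $\ell\ge3$. These give
\[
\sum_i(\ell_i-2)\ge\tfrac13\big(2n(n-1)-8\big)\ge2(n-2).
\]
Thus the decomposition exists. Add empty cycles so that there are exactly $2c$ cycles in (i) and exactly $2\varepsilon\mu$ in (ii).

Take both orientations of each unlabelled triangle. Orient each labelled cycle $C$ cyclically. If its label is $(x,y)$, take the triples
\begin{align*}
&(x,P,Q)\text{ and }(y,Q,P)&&\text{for each arc $PQ$ of $C$},\\
&(x,y,P)\text{ and }(y,x,P)&&\text{for each pair $P$ not on $C$}.
\end{align*}
The second line is empty when $x=y=\zeta$. The triples arising from $C$ cover each edge of $C$ once in each direction. For every pair $P$ they contribute one to the multiplicity of $\{P,x\}$ and one to that of $\{P,y\}$, and they contribute $n-|C|$ to that of $\{x,y\}$. Altogether we have an oriented decomposition of a multigraph with the following multiplicities, where the columns involving $\infty$ apply only if $\varepsilon=1$ and all other multiplicities are zero.
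\[
\begin{array}{c|c|c|c|c|c}
\{P,Q\}&\{P,\alpha\},\{P,\beta\}&\{P,\zeta\}&\{\alpha,\beta\}&\{P,\infty\}&\{\infty,\zeta\}\\\hline
4\mu&2c&2(s-\mu)&2cn-m&2\mu&2\mu n-k=s
\end{array}
\]

Using Lemma~\ref{lem:split}, split each pair $P$ in turn into its two points. Points from different pairs are now joined by $\mu$ edges. Each of these points is joined to $\alpha$, $\beta$, $\zeta$ and $\infty$ by $c$, $c$, $s-\mu$ and $\mu$ edges respectively. For each pair $\{x,x'\}$, add $\mu$ copies of both $(\zeta,x,x')$ and $(\zeta,x',x)$. If $\varepsilon=1$, also add $c$ copies of both $(\alpha,\beta,\infty)$ and $(\beta,\alpha,\infty)$. The result is an $O_\mu(r;s,c,m)$.
\end{proof}

Lemma~\ref{lem:shift} removes the upper bound on $m$.

\begin{lemma}\label{lem:general}
Let $\mu\in\{1,3\}$, let $(r;s,c,m)$ be admissible with $m\ne1$, and put
\[
j=\begin{cases}
\lfloor m/r\rfloor-1,&\text{if $r\ge6$ and $m\equiv1\pmod r$,}\\
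\lfloor m/r\rfloor,&\text{otherwise.}
\end{cases}
\]
If $s+2j\ge2\mu$, then an $O_\mu(r;s,c,m)$ exists.
\end{lemma}
\begin{proof}
We have $j\ge0$ since $m\ne1$. Let $m'=m-jr$ and $k'=k-2j$. By Lemma~\ref{lem:shift}, the parameters $(r;s+2j,c-j,m')$ are admissible and it is enough to find an outline for them. If $r\le5$, then $m'<r$. If $k'\le1$, then $2m'\le rk'\le r$, so again $m'<r$. Lemma~\ref{lem:small} applies in both cases. Otherwise $r\ge6$, $k'\ge2$, $m'\le r+1$ and $m'\notin\{1,r\}$, so Lemma~\ref{lem:pairs} applies.
\end{proof}

We can now solve the oriented problem. For $\mu=1$, the next theorem concerns Mendelsohn triple systems with two holes. Let
\[
\mathcal E=\{(1,1,0,4),\ (4,5,0,5),\ (5,5,1,5),\ (6,6,0,6),\ (2,2,0,2)\}.
\]

\begin{theorem}\label{thm:oriented}
Let $1\le a\le b\le r$, $z\ge0$ and $T\ge0$. Put $\mu=1$ if $3\mid T$, and $\mu=3$ otherwise. Then $\mu G(a,b,z,r)$ has an oriented decomposition if and only if $(a,b,z,r)\notin\mathcal E$.
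\end{theorem}
\begin{proof}
First consider the members of $\mathcal E$. For $(1,1,0,4)$ the multigraph is $K_6$. For the other four, $r=b$ and $\sigma\le1$, so the triples meeting both $A$ and $B$ would use all arcs between $A$ and $R$. Deleting these triples and identifying the points of $B\cup Z$ would leave an oriented decomposition of $\mu K_{r+\sigma}$, which is $K_6$ or $3K_2$. All five are therefore impossible by Lemma~\ref{lem:mts}.

Now let $(a,b,z,r)\notin\mathcal E$. Put $h=r-b$ and $(s,c,m)=(\mu\sigma,\mu a,\mu ah)$. By Lemma~\ref{lem:lift}, these parameters are admissible and an outline for them gives the required decomposition. Note that $k=\mu(a+h-1-z)$. Let $j$ be as in Lemma~\ref{lem:general}.

If $a>h\ge1$, then by Lemma~\ref{lem:dual} we may replace $(a,b)$ by $(h,r-a)$. This exchanges $a$ and $h$ and preserves $T$. The new parameters lie in $\mathcal E$ only if the original ones are $(3,3,0,4)$. In that case, apply Lemma~\ref{lem:list} with $R=\{0,1,2,3\}$, the triples $(0,1,2)$ and $(0,2,1)$, and the three edges incident with $3$. We may thus assume that $h=0$ or $a\le h$.

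\medskip\noindent\textbf{Case 1: $\sigma\ge2$.}
Here $s\ge2\mu$, so Lemma~\ref{lem:general} applies unless $m=1$. If $m=1$, then $\mu=a=h=1$, so $k\le1$ and $r\geq2$, and Lemma~\ref{lem:small} applies.

\medskip\noindent\textbf{Case 2: $\sigma\le1$ and $h=0$.}
We have $T=r(r-1-\sigma)\equiv(r+\sigma)(r+\sigma-1)\pmod3$. Also $r+\sigma\notin\{2,6\}$, since $T\ge0$ and $(a,b,z,r)\notin\mathcal E$. By Lemma~\ref{lem:mts}, $\mu K_{r+\sigma}$ has an oriented decomposition. Place it on $R$ if $\sigma=0$, and on $R\cup\{\zeta\}$ if $\sigma=1$. Adding $c$ copies of both $(\alpha,\beta,x)$ and $(\beta,\alpha,x)$ for each $x\in R$ gives an $O_\mu(r;s,c,0)$.

\medskip\noindent\textbf{Case 3: $\sigma\le1$ and $1=a\le h$.}
There are three possibilities for $(b,z)$.

If $(b,z)=(1,0)$, the graph is $K_{r+2}$ and $T=(r-1)(r-2)$. Since $r\ne4$, Lemma~\ref{lem:mts} gives the decomposition.

If $(b,z)=(2,0)$, the graph consists of $K_{r+1}$ joined to two non-adjacent vertices, and $T=(r-2)^2\equiv(r+1)(r-2)\pmod3$. The parameters $(r+1;2\mu,0,0)$ are therefore admissible, and Lemma~\ref{lem:general} gives an outline for them. Split its vertex $\zeta$ into two, and discard the isolated vertices $\alpha$ and $\beta$.

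If $(b,z)=(1,1)$, then $T=r^2-4r+2$, so $\mu=3$ and $r\ge4$. Thus $s=3$ and $m=2r+(r-3)$, which gives $j=2$, and Lemma~\ref{lem:general} applies.

\medskip\noindent\textbf{Case 4: $\sigma\le1$ and $2\le a\le h$.}
By Lemma~\ref{lem:general}, it is enough to show that $s+2j\ge2\mu$. We have $b-a\in\{0,1\}$ and
\[
ah-r=(a-1)(h-1)-1-(b-a).
\]
If $ah<r$, this forces $(a,b,z,r)=(2,3,0,5)$. Then $T=7$, $\mu=s=3$, $m=12$ and $j=2$, as required.

If $ah\ge r$, then $j\ge\mu$ unless $r\ge6$ and $m=\mu r+1$. Suppose that the latter holds. Since $\mu\mid m$, we have $\mu=1$ and $(a-1)(h-1)=2+(b-a)$. Hence $a=2$ and $r=5+2(b-a)$, so $(a,b,z,r)=(2,3,0,7)$. But then $T=19$, which contradicts $\mu=1$.
\end{proof}

It remains to pass from oriented to unoriented triples.

\begin{theorem}\label{thm:main}
Let $\lambda\ge1$ and $0\le z<u\le w$. An $\ITS_\lambda(v;w,u,z)$ exists if and only if \textup{(N1)--(N4)} hold and $(v,w,u,z)\ne(6,2,2,0)$.
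\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{lem:nec}. For sufficiency, define $a,b,r$ by \eqref{eq:abr}, so that $1\le a\le b\le r$, $T\ge0$ and $3\mid\lambda T$. With $\mu$ as in Theorem~\ref{thm:oriented}, we have $\mu\mid\lambda$.

Suppose that $\lambda$ is even. By repeating triples, we may assume that $\lambda=2\mu$. If $(a,b,z,r)\notin\mathcal E$, take the decomposition in Theorem~\ref{thm:oriented} and ignore the orientations. The member $(2,2,0,2)$ of $\mathcal E$ is excluded by hypothesis. The other four members have $\mu=1$ and are covered by Lemma~\ref{lem:sporadic}.

Suppose that $\lambda$ is odd. If $z=0$, use Theorem~\ref{thm:disjoint}. If $z\ge1$, we may assume that $\lambda=\mu$, and (N1) gives
\[
(a,b,z,r)=(2a',2b',2z'+1,2r')
\]
for integers $1\le a'\le b'\le r'$ and $z'\ge0$. Since $T(a,b,z,r)=4T(a',b',z',r')$, the parameters $(a',b',z',r')$ satisfy the hypotheses of Theorem~\ref{thm:oriented} with the same $\mu$. If they lie in $\mathcal E$, use Lemma~\ref{lem:sporadic}.

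Otherwise $M=\mu G(a',b',z',r')$ has an oriented decomposition, so $M[2]$ has a triangle decomposition by Theorem~\ref{thm:double}. Let $A',B',Z',R'$ be the four parts of $M$. Add a new point $\infty$, and add $\mu$ copies of the triple $\{\infty,(x,0),(x,1)\}$ for each $x\in R'$. This gives a triangle decomposition of $\mu G(a,b,z,r)$ with $Z=(Z'\times\mathbb Z_2)\cup\{\infty\}$.
\end{proof}

Filling the holes gives the two-subsystem form of the Doyen--Wilson theorem.

\begin{corollary}
Let two Steiner triple systems of orders $u\le w$ meet in a common subsystem of order $z<u$. They are both subsystems of some Steiner triple system of order $v$ if and only if $v\equiv1,3\pmod6$, $v\ge2w+u-2z$ and
\[
2(u-z)(w-z)\ge(v-u-w+z)(2u+2w-2z+1-v).
\]
\end{corollary}
\begin{proof}
Deleting or inserting the triples of the two given systems shows that such a system exists exactly when an $\ITS_1(v;w,u,z)$ does. The congruence on $v$ is necessary for any Steiner triple system. It implies (N1) and (N2), because $u,w\equiv1,3\pmod6$ and either $z=0$ or $z\equiv1,3\pmod6$. The result follows from Theorem~\ref{thm:main}.
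\end{proof}

The set of possible orders can have a gap, which does not happen for one subsystem or for two disjoint subsystems. For example, $u=w=15$ and $z=7$ give $T=(v-31)(v-39)$, so the possible orders are $v=31$ and all $v\ge39$ with $v\equiv1,3\pmod6$.

\end{document}
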